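# Open log K3 surfaces with arbitrary boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kollár proved that a log K3 surface with irreducible boundary is determined by its interior, and he computed the automorphism group of the interior. We treat arbitrary nodal boundaries over an arbitrary field. In degree at least 5, interiors with split boundary are classified by arrangements of translated subtori in $\mathbb G_m^2$. The automorphism group is an explicit extension of the finite symmetry group of the arrangement by $\mathbb Z$. We also show that Kollár's uniqueness theorem holds for boundaries with two components, apart from an exact list of exceptional types. As an application we confirm an expectation of Kollár and Villalobos-Paz.

## 1. Introduction

Let $k$ be any field, with separable closure $k^s$ and algebraic closure $\bar k$. A *pair* $(S,N)$ consists of a smooth, projective, geometrically rational surface $S$ over $k$ and a singular nodal curve $N\in|-K_S|$. Its *interior* $U=S\setminus N$ is an *open log K3 surface*. Isomorphisms are over $k$ unless stated otherwise.

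If $N$ is geometrically irreducible, we blow up its node. So we always assume that $N_{\bar k}=D_1+\dots+D_n$ is a cycle of $n\ge2$ smooth rational curves. The *type* of the pair is $(D_1^2,\dots,D_n^2)$, up to rotation and reversal. The pair is *split* if all components and nodes of $N_{\bar k}$ are defined over $k$. Its *monodromy* and *degree* are

$$M=\prod_{i=1}^n\begin{pmatrix}0&-1\\1&-D_i^2\end{pmatrix},\qquad d=2-\operatorname{tr}M .$$

The degree and the property of being split depend only on $U$ (§2). An irreducible boundary $N$ gives type $(N^2-4,-1)$ and $d=N^2$, and it is split exactly when its node is split.

### Previous results

For geometrically irreducible boundaries, Kollár [Ko, Theorems 1 and 2] proved that the interior determines the pair. For $d\ge4$ he showed that $\operatorname{Aut}U=D_\infty\rtimes\operatorname{Aut}(S,N)$ if the node is split, and $\operatorname{Aut}U=\operatorname{Aut}(S,N)$ otherwise. Here $D_\infty$ is the infinite dihedral group.

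Beyond this case, $\operatorname{Aut}U$ has been computed in special families:

- cubic surfaces of Markov type and surfaces completed by a triangle of $(-1)$-curves (Èl'-Huti [El], Chunaev–Perepechko–Shunin [CPS]);
- spectra of cluster algebras of rank 2 (Blanc–Dolgachev [BD]);
- cubic surfaces $xyz=g(x,y)$ (Kollár–Villalobos-Paz [KV]).

There are also two general results over algebraically closed fields. Abboud [Ab] proved that a smooth affine surface completed by a cycle of rational curves has a non-elementary automorphism group only if it is a torus or a cubic of Markov type. Mandel [Ma] classified interiors in characteristic 0 from the viewpoint of deformation type, and described the action of the cluster modular group on the tropicalization. These two results do not determine the isomorphism class or the automorphism group of an individual surface.

### New results

Let $T=\mathbb G_m^2$. A *coset* is a translate of a one-dimensional subtorus $u(\mathbb G_m)$, where $u\in\mathbb Z^2$ is primitive. Its *directions* are $\pm u$. An *arrangement* is an effective divisor $Z\subset T$ over $k$ that becomes a sum of cosets over $k^s$, with repetitions allowed.

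An *isomorphism* $Z\to Z'$ is an automorphism $\phi$ of the variety $T$ with $\phi(Z)=Z'$. It is a monomial map followed by a translation, so it has a linear part $L(\phi)\in \mathrm{GL}_2(\mathbb Z)$. Let $\operatorname{Sym}Z$ be the group of isomorphisms $Z\to Z$.

Choose an open half-plane that contains one direction $u$ of each coset of $Z$. In a toric compactification of $T$, blow up the point where each coset meets the toric divisor $D_u$. Then remove the strict transform of the toric boundary. This gives an open log K3 surface $U(Z)$. Details, and a formula for its degree $d(Z)$, are in §3.

Let $\widetilde{\mathrm{GL}}_2(\mathbb Z)$ be the group of all lifts of elements of $\mathrm{GL}_2(\mathbb Z)$ to the universal cover of $\mathbb R^2\setminus 0$.

**Theorem A.** *Let $k$ be any field.*

1. *Every split open log K3 surface of degree $d\ge5$ is isomorphic to some $U(Z)$.*
2. *Let $d(Z)\ge5$. The isomorphisms $U(Z)\to U(Z')$ correspond bijectively, and compatibly with composition, to the couples $(\phi,g)$, where $\phi:Z\to Z'$ is an isomorphism and $g\in\widetilde{\mathrm{GL}}_2(\mathbb Z)$ lifts $L(\phi)$. In particular*
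$$U(Z)\cong U(Z')\iff Z\cong Z',$$
*and there is an exact sequence*
$$1\to\mathbb Z\to\operatorname{Aut}U(Z)\to\operatorname{Sym}Z\to1$$
*with $\operatorname{Sym}Z$ finite.*
3. *For two non-split pairs of the same type and of degree $d\ge5$, every isomorphism of the interiors extends to the pairs. In particular $\operatorname{Aut}U=\operatorname{Aut}(S,N)$, and this group is finite.*

Thus for $d\ge5$ and any number of components, $\operatorname{Aut}U$ is infinite if and only if the boundary is split.

For two components, Kollár's theorems extend in their original form. His setting is the case $b=-1$ below.

**Theorem B.** *Let $(S_1,N_1)$ and $(S_2,N_2)$ be pairs over any field, where each $N_i$ is a union of two geometrically irreducible curves. Suppose the interiors are isomorphic.*

1. *The pairs have the same type $(a,b)$.*
2. *The pairs are isomorphic, unless the type is $(0,b)$ with $b$ even. In that case $b\le4$, and for every even $b\le 4$ there are counterexamples over $\mathbb C$.*
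3. *Suppose the pairs are split, and either $ab<0$ or the type is $(0,b)$ with $b$ odd. Then $\operatorname{Aut}(S_1\setminus N_1)=D_\infty\rtimes\operatorname{Aut}(S_1,N_1)$.*

With more components uniqueness fails, and Theorem A measures the failure.

**Corollary C.** *Let $(S,N)$ be split of degree $d\ge5$, with interior $U(Z)$. Let $m$ be the largest integer such that $-M$ is an $m$-th power in $\mathrm{SL}_2(\mathbb Z)$. Let $\nu$ be the number of isomorphism classes of pairs with the same type and the same interior. Then*
$$m/6\le\nu\le4m .$$
*If $\operatorname{Sym}Z$ consists of translations, then $\nu\ge2$. The number $\nu$ can be arbitrarily large.*

An exact formula for $\nu$ is (4.1).

Next let $R$ be an integral domain, and let
$$Y=\{xyz=f_1(x)+f_2(y)-c\}\subset\mathbb A^3_R .$$
Here $f_1(0)=f_2(0)=c$, both $f_i$ have degree at least 3, and $c$ and the leading coefficients are units. Kollár and Villalobos-Paz construct an automorphism $\sigma_Y$ of infinite order. They expect that $\langle\sigma_Y\rangle$ has finite index in $\operatorname{Aut}_RY$ and usually equals it, and they prove this for cubics [KV, Introduction].

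**Corollary D.** *In all degrees, $\langle\sigma_Y\rangle$ has finite index in $\operatorname{Aut}_RY$. The two groups are equal if the arrangement $\{f_1(x)f_2(y)=0\}$ has no nontrivial symmetry over the algebraic closure of the fraction field of $R$. This holds for general $f_1,f_2$.*

Section 6 treats the remaining degrees $d\le4$.

**Sources of the method.** The integral linear cone of §2 and the geometric view of mutations are due to Gross, Hacking and Keel [GHK1, GHK2]. The half-turn of the cone, and the link between embedded half-planes and acyclic seeds, appear in [Ma]. Over algebraically closed fields of characteristic 0, Lemma 3.3 is essentially that link. Mutating at successive extremal directions imitates the Coxeter transformation of an acyclic quiver. The main new step is that the resulting tori are intrinsic to $U$ and account for all isomorphisms (Lemmas 3.2 and 3.4). No Torelli theorem is used.

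## 2. The cone at infinity

### Compactifications and fans

We recall a standard dictionary (see [GHK1, §1] and [Ma]), with reasons that apply in every characteristic. First work over $\bar k$.

Let $\Omega$ be a 2-form with divisor $-N$. A *corner blow-up* is the blow-up of a node of the boundary. By induction on point blow-ups, $\Omega$ has order at least $-1$ along every divisor over $S$. Equality holds exactly for the boundary components of iterated corner blow-ups. We call these the *boundary valuations*.

If $(S',N')$ has the same interior, then $\Omega$ is a nonzero section of $K_{S'}+N'\sim0$. Hence $\Omega$, up to a scalar, and the boundary valuations depend only on $U$.

Suppose every component of $N'$ is, as a valuation, a component of $N$. Then $S'\dashrightarrow S$ contracts no curve, so $S\to S'$ is a morphism. Since $\Omega$ has a pole on each exceptional curve, this morphism is a sequence of corner blow-ups. Consequently any two pairs with interior $U$ have a common iterated corner blow-up.

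For each node joining $D_i$ to $D_{i+1}$, take a quadrant with lattice basis $v_i,v_{i+1}$. Glue the quadrants along their rays and remove the origin. The relations
$$v_{i-1}+v_{i+1}=-(D_i^2)\,v_i \tag{2.1}$$
define charts with transition maps in $\mathrm{GL}_2(\mathbb Z)$. Call the resulting surface $B$.

A corner blow-up inserts the ray $v_i+v_{i+1}$ and does not change $B$. So $B$ depends only on $U_{\bar k}$, and its primitive lattice points $v$ are the boundary valuations $D_v$. Let $G$ be the group of automorphisms of $B$ that are locally given by elements of $\mathrm{GL}_2(\mathbb Z)$. Let $G^+$ be its orientation-preserving subgroup. The Galois group of $k$ acts on $B$ through a finite subgroup $\Gamma\subset G$.

A *fan* is a subdivision of $B$ into at least two cones, each spanned by a lattice basis. Any two fans have a common refinement, obtained from each by repeatedly inserting sums of adjacent vectors. Deleting such a sum contracts a $(-1)$-curve. Together with Galois descent, this gives the following.

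- Compactifications of $U$ by pairs over $k$ correspond to $\Gamma$-invariant fans. They are split if and only if $\Gamma=1$.
- An isomorphism of interiors induces an isomorphism of cones. It extends to given pairs if and only if it maps one fan to the other.
- Two fans have the same type if and only if they differ by an element of $G$. The stabilizer $G_\Sigma$ of a fan $\Sigma$ is the finite symmetry group of its weighted dual graph.

### Unrolling the cone

Let $V$ be the universal cover of $\mathbb R^2\setminus0$. Order its rays counterclockwise, and write $[v,w]$ and $(v,w)$ for closed and open sectors. Let $\zeta\in\widetilde{\mathrm{GL}}_2(\mathbb Z)$ be the rotation through $\pi$. The kernel of $\widetilde{\mathrm{GL}}_2(\mathbb Z)\to\mathrm{GL}_2(\mathbb Z)$ is $\langle\zeta^2\rangle$, and $g\zeta g^{-1}=\zeta^{\det g}$.

Starting from $v_0=(1,0)$ and $v_1=(0,1)$, use (2.1) to lay out vectors $v_i\in V$ for all $i\in\mathbb Z$. The cones fill an open sector $C\subset V$. The rule $\mu v_i=v_{i+n}$ defines a lift $\mu$ of $M$, and $B=C/\langle\mu\rangle$. In particular $d$ depends only on $U$.

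A boundary ray of $C$ is fixed by $\mu$, so $C=V$ if $\mu$ has no fixed ray. When $C=V$, the group $G^+$ is the centralizer of $\mu$ modulo $\langle\mu\rangle$, and $\zeta$ acts on $B$.

If $D_i^2=0$, then $|D_i|$ is a base point free pencil defining a $\mathbb P^1$-fibration, because $H^1(\mathcal O_S)=0$. We use this repeatedly.

**Lemma 2.1.** *Every ray $v$ of $C$ satisfies $v<\mu v\le\zeta^2v$.*

*Proof.* The first inequality is clear. If the second fails, it fails for some primitive vector $v$. Complete $v$ to a positive basis $v,w$. There is a fan in which $v,w,\zeta v,\zeta w,\zeta^2v$ are distinct consecutive rays. Then $D_w$ and $D_{\zeta w}$ are disjoint curves of square 0, so they are fibres of the same fibration. But $D_{\zeta^2v}$ meets the second and not the first, a contradiction. ∎

Let $\mathcal H$ be the space of closed half-planes embedded in $B$. These are the images of the sectors $[v,\zeta v]$ with $\zeta v<\mu v$.

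**Lemma 2.2.** *If $d\ge4$, then $C=V$ and $\mu=\zeta\alpha$, where $\alpha$ is the lift of $-M$ that has fixed rays. If $d\ge5$, then moreover:*

1. *$G^+\cong\mathbb Z$, the subgroup $\langle\zeta\rangle$ has index $m$ in it (with $m$ as in Corollary C), and $G$ is $\mathbb Z$ or $D_\infty$;*
2. *$\mathcal H$ is a nonempty open interval, on which $\zeta$ acts without fixed points.*

*Proof.* The eigenvalues of $M$ are real and negative. So $\mu$ has no fixed ray, $C=V$, and $\mu=\zeta^j\alpha$ with $j$ odd. Lemma 2.1, applied to a fixed ray of $\alpha$, gives $j=1$.

Now let $d\ge5$, so that $-M$ is hyperbolic. Its centralizer in $\mathrm{SL}_2(\mathbb Z)$ is $\pm\langle A_0\rangle$, where $A_0$ has positive trace and $A_0^m=-M$. Let $\alpha_0$ be the lift of $A_0$ with fixed rays. Then
$$G^+=(\langle\zeta\rangle\times\langle\alpha_0\rangle)/\langle\zeta\alpha_0^m\rangle\cong\mathbb Z .$$
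An orientation-reversing element inverts $\zeta$, hence inverts $G^+$. This proves (1).

The condition $\zeta v<\mu v$ means $v<\alpha v$. The fixed rays of $\alpha$ cut $V$ into open sectors, on which $\alpha$ moves rays alternately forwards and backwards. The group $\langle\mu\rangle$ permutes the forward sectors simply transitively. So $\mathcal H$ is identified with the set of rays in one forward sector, and $\zeta$ acts there as $\alpha^{-1}$. ∎

**Lemma 2.3.** *If $G$ is $\mathbb Z$ or $D_\infty$ and $\Gamma\ne1$, then two $\Gamma$-invariant fans of the same type are equal.*

*Proof.* Necessarily $G\cong D_\infty$ and $|\Gamma|=2$. Then $\Gamma$ is a maximal finite subgroup and is its own normalizer. If $\Sigma$ and $g\Sigma$ are both invariant, both have stabilizer $\Gamma$. So $g$ normalizes $\Gamma$, whence $g\in\Gamma$ and $g\Sigma=\Sigma$. ∎

## 3. The surface of an arrangement

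Let $Z$ be an arrangement, and let $Z_u$ be the sum of its cosets with direction $\pm u$. The divisor $Z_u$ is pulled back from a divisor on $T/u(\mathbb G_m)$, which is the open orbit of the toric divisor $D_u$.

An open half-plane $P\subset\mathbb R^2$ is *generic* if its boundary line contains no direction of $Z$. For such a $P$, take a smooth complete toric surface whose rays include all directions $u\in P$ of $Z$. For each such $u$, and each point of multiplicity $l$ of the corresponding divisor on $D_u$, blow up that point $l$ times, always on the strict transform of $D_u$. Let $U(Z,P)$ be the complement of the strict transform of the toric boundary.

This is a split open log K3 surface over $k$. It contains $T$ and does not depend on the toric surface chosen. Its boundary valuations are the monomial valuations. This identifies its cone $B$ with $\mathbb R^2\setminus0$, and the identification is linear away from the directions of $Z$ in $P$.

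List the directions $u_1,\dots,u_q\in P$ of the cosets counterclockwise, with repetitions. Put $t_u(w)=w+\det(u,w)u$. Each blow-up lowers a self-intersection by 1, so (2.1) shows that $M$ is conjugate to $t_{u_1}\cdots t_{u_q}$. Put $e_{ij}=|\det(u_i,u_j)|$. Expanding the trace gives
$$d(Z)=\sum_{r\ge2}\ \sum_{i_1<\dots<i_r}e_{i_1i_2}e_{i_2i_3}\cdots e_{i_ri_1}. \tag{3.1}$$
In particular $d(Z)=0$ if and only if all cosets are parallel.

### Rotating the half-plane

Let $\mathcal P\cong\mathbb R$ be the space of open half-planes $(v,\zeta v)$ in $V$. For $P\in\mathcal P$, we define "generic" and $U(Z,P)$ using the image of $P$ in $\mathbb R^2$. The non-generic half-planes form a discrete set, and $U(Z,P)$ is constant between consecutive ones.

Let $P,P'$ be generic and separated by exactly one non-generic half-plane $P_0$. Choose monomial coordinates $x,y$ such that
$$P_0=\{(i,j):i>0\},\qquad u=(0,1)\in P,\qquad -u\in P' .$$
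Write $Z_u=\{f(x)=0\}$ with $f\in k[x]$ and $f(0)=1$. The *mutation* from $P$ to $P'$ is
$$(x,y)\longmapsto\bigl(x,\ y/f(x)\bigr). \tag{3.2}$$
Intrinsically, it is $p\mapsto u(f(x(p)))^{-1}p$, where $x$ is the primitive character that is positive on $P_0$. Because of the normalization $f(0)=1$, mutations are compatible with all isomorphisms of arrangements, including translations. The mutation from $P'$ to $P$ is the inverse of (3.2).

**Lemma 3.1.** *The mutation extends to an isomorphism $U(Z,P)\to U(Z,P')$. On cones it is the identity on $\overline{P_0}$, and it maps the complement of $P_0$ to itself.*

*Proof.* We may work over $\bar k$. Put $e=\deg f$. Take a smooth complete toric surface $X$ whose rays with $i\le0$ are $(0,\pm1)$ and $(-1,0)$, and whose other rays include the directions of $Z$ in $P_0$. Define $X'$ by replacing $(-1,0)$ with $(-1,e)$. On both surfaces $x$ is a $\mathbb P^1$-fibration with sections $D_u$ and $D_{-u}$. The map $X\dashrightarrow X'$ given by (3.2) is an isomorphism away from the fibres over $0$, $\infty$ and the roots of $f$. We examine these fibres.

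- Near $x=0$ the map is the action of the torus element $(1,1/f(x))$. So it is an isomorphism, and it is the identity on the fibre $x=0$.
- Near $x=\infty$ the fibre coordinates are $y$ on $X$ and $x^ey$ on $X'$. Since $x^e/f(x)$ is a unit there, the map is an isomorphism.
- Near a root $c$ of multiplicity $l$, it is, up to a unit, the composite of $l$ elementary transformations $y\mapsto y/(x-c)$. It therefore identifies the $l$-fold blow-up of $X$ on $D_u$ with the $l$-fold blow-up of $X'$ on $D_{-u}$.

All remaining centres lie in the fibre $x=0$ and are the same for $P$ and $P'$. So we obtain an isomorphism of pairs. On monomial valuations the map is $(i,j)\mapsto(i,\,j-e\min(i,0))$. ∎

Composing mutations along intervals of $\mathcal P$ identifies all the $U(Z,P)$ with one surface $U(Z)$. It comes with an open embedding $\iota_P:T\to U(Z)$ for each generic $P\in\mathcal P$.

Let $\phi:Z\to Z'$ be an isomorphism, and let $g$ lift $L(\phi)$. Then $\phi$ extends to isomorphisms $U(Z,P)\to U(Z',gP)$ that commute with mutations. So we get an isomorphism
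$$[\phi,g]:U(Z)\to U(Z'),\qquad [\phi,g]\circ\iota_P=\iota_{gP}\circ\phi . \tag{3.3}$$
This construction respects composition.

For generic $P$, let $h(P)\subset B$ be the complement of $P$, under the identification $B=\mathbb R^2\setminus0$ given by $\iota_P$. For non-generic $P_0$, take the complement of $P_0$ in either adjacent chart. The two choices agree by Lemma 3.1. In every case the interior of $h(P)$ contains no blown-up direction, so $h(P)\in\mathcal H$.

**Lemma 3.2.** *If $d(Z)\ge5$, then $h:\mathcal P\to\mathcal H$ is a homeomorphism, and $h(\zeta P)=\zeta^{-1}h(P)$.*

*Proof.* On each closed interval between consecutive non-generic half-planes, $h$ is continuous and moves strictly counterclockwise. Since $\mathcal H$ is an interval, $h$ is a homeomorphism onto an open subinterval.

Let $P=(v,\zeta v)$ be generic. In the chart $\iota_P$, the ray $\zeta v$ is the initial ray of $h(P)$. This ray lies in the closure of every half-plane between $P$ and $\zeta P$, so all intervening mutations fix it. In the chart $\iota_{\zeta P}$ it is the terminal ray of $h(\zeta P)$. Hence $h(P)=\zeta h(\zeta P)$, and by continuity this holds for all $P$.

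The image of $h$ is thus a nonempty $\zeta$-invariant subinterval of $\mathcal H$. An endpoint of it inside $\mathcal H$ would be fixed by $\zeta$, which Lemma 2.2 excludes. ∎

### Existence and rigidity of the tori

**Lemma 3.3.** *If $U$ is split and $\mathcal H\neq\emptyset$, then $U\cong U(Z,P)$ for some $Z$ and $P$.*

*Proof.* Choose a primitive $v$ with $\zeta v<\mu v$. Complete it to a positive basis $v,w$. After adding a large multiple of $v$ to $w$, we have $\zeta w<\mu v$. Choose a fan in which $v,w,\zeta v,\zeta w$ are consecutive rays. Call the corresponding curves $D_1,D_2,D_3,D_4$, and call the others $D_5,\dots,D_n$. Then $D_2^2=D_3^2=0$.

The chain $D_4+\dots+D_n$ is disjoint from $D_2$, so it lies in one fibre of $|D_2|$. That fibre lies over a $k$-point, because the pair is split. Hence there is $x\in k(S)$ with polar divisor $D_2$ that vanishes on $D_4,\dots,D_n$. Likewise there is $y\in k(S)$ with polar divisor $D_3$ that vanishes on $D_5,\dots,D_n,D_1$.

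Since $D_2\cdot D_3=1$, the morphism $(x,y):S\to\mathbb P^1\times\mathbb P^1$ is birational. It maps $D_1,\dots,D_4$ onto the four toric divisors, and the other $D_i$ to $(0,0)$. So $\Omega$ is a scalar multiple of $dx\wedge dy/xy$.

Factor this morphism into point blow-ups over $\bar k$. As $\Omega$ has no zeros on $S$, every centre lies on the polar cycle of $\Omega$. Blowing up a smooth point of that cycle creates no new node, so we may perform the corner blow-ups first. Thus $S$ arises from a toric surface by blowing up smooth points of the boundary and of its strict transforms.

No centre lies on $D_2$ or $D_3$, since these curves still have square 0. So all blown-up directions lie in the closed positive quadrant, and we take $P=\{i+j>0\}$.

Finally, the Picard scheme of $S$ is étale, and a curve of negative square is alone in its linear system. So the exceptional curves, and hence the centres, are defined over $k^s$. The centres with their multiplicities are Galois invariant, so they define an arrangement $Z$ over $k$. ∎

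**Lemma 3.4.** *Let $P$ and $P'$ be generic for $Z$ and $Z'$. Let $\psi:U(Z,P)\to U(Z',P')$ be an isomorphism that takes $h(P)$ to $h(P')$. Then $\psi$ restricts on $T$ to an isomorphism $\phi:Z\to Z'$, and $L(\phi)P=P'$ in $\mathbb R^2$.*

*Proof.* Choose an open sector $W\supset h(P)$ so small that neither $W$ nor its image contains a blown-up direction. On $W$ the induced map of cones is given by a single element of $\mathrm{GL}_2(\mathbb Z)$. After a monomial change of coordinates on the target, we may assume this element is the identity. Then $P=P'$ in $\mathbb R^2$.

The linear forms $\ell$ whose closed half-plane $\{\ell\le0\}$ lies in $W$ form a nonempty open cone. This cone contains a basis $x,y$ of the character lattice. Compactify both surfaces by fans that correspond under $\psi$. We choose them to contain all blown-up directions of both surfaces, and the rays on which $\langle x,\cdot\rangle$ or $\langle y,\cdot\rangle$ vanishes.

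On both surfaces $x$ is a $\mathbb P^1$-fibration, and no centre lies over $x=\infty$. So $x$ and $\psi^*x$ have the same polar divisor
$$F=\sum_{\langle x,w\rangle<0}-\langle x,w\rangle\,D_w .$$
As $h^0(F)=2$, we get $\psi^*x=cx+c'$ with $c\in k^\times$ and $c'\in k$. Both $x$ and $\psi^*x$ have positive order along any valuation $w\in W$ with $\langle x,w\rangle>0$. Hence $c'=0$. The same argument applies to $y$, so $\psi|_T$ is a translation $\phi$.

The embedding $T\subset U(Z,P)$ determines $Z$. Indeed, the multiplicity of a point on a toric divisor is the number of geometric components of $U(Z,P)\setminus T$ centred at that point. Hence $\phi(Z)=Z'$. ∎

## 4. Proofs of Theorem A and Corollaries C and D

**Proof of Theorem A.** Part (1) follows from Lemmas 2.2 and 3.3.

For (2), let $\psi:U(Z)\to U(Z')$ be an isomorphism. Then $d(Z')=d(Z)$. The map $\psi$ induces a homeomorphism between the spaces of embedded half-planes. By Lemma 3.2 this is a homeomorphism $\mathcal P\to\mathcal P$. Choose a generic $P$ whose image $P'$ is also generic.

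By Lemma 3.4, $\psi\circ\iota_P=\iota_{P'}\circ\phi$ for an isomorphism $\phi:Z\to Z'$. Moreover $L(\phi)$ has a unique lift $g$ with $gP=P'$. So $\psi=[\phi,g]$.

Conversely, $[\phi,g]$ maps $h(P)$ to $h(gP)$. Since $h$ is injective, $[\phi,g]$ determines $gP$. It then determines $\phi$ by (3.3), and hence $g$. This proves the bijection and the exact sequence, whose kernel is generated by
$$\delta=[\mathrm{id},\zeta^2].$$
By Lemma 3.2, $\delta$ acts on $B$ as $\zeta^{-2}$.

By (3.1), $Z$ contains two non-parallel cosets. The symmetries that fix every coset and every direction form a subgroup of finite index in $\operatorname{Sym}Z$. They are translations by points in the intersection of two distinct subtori. So $\operatorname{Sym}Z$ is finite.

For (3), the extension statement follows from Lemmas 2.2 and 2.3. The group $\operatorname{Aut}(S,N)$ preserves a fan, so it meets the finite-index subgroup $\langle\delta\rangle\subset\operatorname{Aut}U_{k^s}$ trivially. Hence it is finite. ∎

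**Example.** For the complement of a nodal cubic in $\mathbb P^2_{\mathbb C}$, the arrangement consists of two cosets meeting in three points. Its symmetry group has order 12. This agrees with Kollár's group $D_\infty\rtimes S_3$.

**Proof of Corollary C.** Let $H$ be the image of $\operatorname{Aut}U$ in $G$, and let $\Sigma$ be the fan of $(S,N)$. By §2,
$$\nu=|H\backslash G/G_\Sigma|. \tag{4.1}$$
The group $H$ contains $K=\langle\zeta^2\rangle$, which has index $2m$ in $G^+$. Hence $\nu\le4m$.

If $\phi$ is a translation, then $[\phi,1]$ acts trivially on $B$. So $H/K$ is a quotient of the finite group $L(\operatorname{Sym}Z)\subset\mathrm{GL}_2(\mathbb Z)$. Finite subgroups of $\mathrm{SL}_2(\mathbb Z)$ have order at most 6, so $H^+=H\cap G^+$ satisfies $[H^+:K]\le6$.

The torsion-free group $G^+$ acts freely on fans. Hence $H^+$ has at least $2m/6$ orbits on $G\Sigma$, and $H$ has at least $m/6$. If all symmetries are translations, then $H=K$ and $\nu\ge2m\ge2$.

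For unboundedness, fix $r\ge3$. Perform $r-2$ corner blow-ups over one corner of $\mathbb P^1\times\mathbb P^1$. Then blow up smooth boundary points until the type is $(0,0,-r,\dots,-r)$, with $r$ entries equal to $-r$. Now $-M=\left(\begin{smallmatrix}0&-1\\1&r\end{smallmatrix}\right)^r$, so $d\ge5$ and $m\ge r$. ∎

**Proof of Corollary D.** Let $k$ be the algebraic closure of the fraction field of $R$. Put $Z=\{f_1(x)f_2(y)=0\}$ and $P=\{i+j>0\}$.

The surface $Y_k$ has no point with $x=y=0$. Where $x\ne0$, it is given by $yw=f_1(x)$, with $w=xz-(f_2(y)-c)/y$. The minimal resolution of this chart is obtained by blowing up the roots of $f_1$ on $\{y=0\}$, with their multiplicities, and removing the strict transform of $\{y=0\}$. The chart $y\ne0$ is symmetric. So the minimal resolution of $Y_k$ is $U(Z,P)$.

By (3.1), $d(Z)=\deg f_1\cdot\deg f_2\ge9$. Since $Y$ is flat over $R$, we have
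$$\operatorname{Aut}_RY\subset\operatorname{Aut}Y_k\subset\operatorname{Aut}U(Z).$$
The last group contains $\mathbb Z$ with finite index. So every element of infinite order generates a subgroup of finite index.

In [KV], $\sigma_Y$ is the composite of four isomorphisms between surfaces of the same form. They are alternately $(x,y)\mapsto(x,f_1(x)/y)$ and $(x,y)\mapsto(f_2(y)/x,y)$, where $f_1,f_2$ belong to the source surface at each step. Each is a mutation followed by $y\mapsto c/y$ or $x\mapsto c/x$. So they have the form $[\phi_1,r_1]$ and $[\phi_2,r_2]$, where $r_1,r_2$ are the reflections of $V$ in the rays $(1,0)$ and $(0,1)$ of $P$.

Since $(r_2r_1)^2=\zeta^2$, we get $\sigma_Y=[\phi,\zeta^{\pm2}]$ for some $\phi\in\operatorname{Sym}Z$. If $\operatorname{Sym}Z=1$, then $\sigma_Y=\delta^{\pm1}$ generates $\operatorname{Aut}U(Z)$.

A symmetry of $Z$ has the form $(x,y)\mapsto(c_1x^{\pm1},c_2y^{\pm1})$, possibly followed by exchanging the coordinates. A general set of at least three points of $\mathbb G_m$ is preserved by no nontrivial map $x\mapsto cx^{\pm1}$, and two general such sets are inequivalent. So $\operatorname{Sym}Z=1$ for general $f_1,f_2$. ∎

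These surfaces have compactifications of type $(1,1-\deg f_1,1-\deg f_2)$. By Corollary C, the interior of a general one does not determine the pair within this type. So Theorem B does not extend to three components.

## 5. Two components

We replace Kollár's Geiser involutions by a general form of the classical Vieta involution.

**Lemma 5.1.** *Let $(S,N)$ be split, and let $F\subset N$ be a component with $F^2=0$. Suppose every component of $N$ disjoint from $F$ has square $-2$. Put $X=S\setminus F$ and $N^\circ=N\cap X$, and let $t:X\to\mathbb A^1$ be the fibration defined by $|F|$.*

*Then $\mathcal O_X(N^\circ)|_{N^\circ}$ is trivial. Each trivialization $\omega$, taken up to scalars, canonically determines an involution $\sigma_\omega$ of $(X,N^\circ)$. It preserves $t$ and $\omega$, and it exchanges the two points of $N^\circ$ on a general fibre.*

*Proof.* The curve $N^\circ$ is either $\mathbb G_m$ or a chain of rational curves whose two ends are affine lines. On each complete component $D$ of the chain, $N\cdot D=D^2+2=0$. So the line bundle is trivial.

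Since $R^1t_*\mathcal O_X=0$, we have $H^1(X,\mathcal O_X)=0$. Thus $\omega$ lifts to $x\in H^0(X,\mathcal O_X(N^\circ))$, which is unique modulo $k[t]$. The sections $1$ and $x$ have no common zero. They define a proper morphism
$$(t,x):X\to\mathbb A^1\times\mathbb P^1$$
of degree 2, and the preimage of $x=\infty$ is $N^\circ$. This morphism is separable, because the closure of $N^\circ$ meets $F$, and hence a general fibre, transversally in two points.

Every contracted curve has degree 0 against $N^\circ\sim-K_X$. So, over $\bar k$, the surface $X$ is the minimal resolution of the Stein factorization. The covering involution is therefore regular on $X$. It is defined over $k$, depends only on the field $k(t,x)$, and has the stated properties. ∎

We now prove Theorem B. Identify the two interiors, so that the pairs give fans $\Sigma$ and $\Sigma'$ in $B$. For $\Sigma$, write $D_1^2=a$ and $D_2^2=b$. Let $v_0=(1,0)$ correspond to $D_2$ and $v_1=(0,1)$ to $D_1$. Then
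$$M=\begin{pmatrix}-1&b\\-a&ab-1\end{pmatrix},\qquad d=4-ab .$$
The number $K_S^2+n$ is unchanged by corner blow-ups, and here it equals $a+b+6$. So $U$ determines $ab$ and $a+b$. This proves (1).

**The non-split case.** The nontrivial element of $\Gamma$ fixes both rays of $\Sigma$ and exchanges its two cones. So it fixes no other ray. It also fixes the rays of $\Sigma'$, so $\Sigma=\Sigma'$.

From now on the pairs are split.

**The case $a,b<0$.** We argue as in [Ko]. Suppose $\Sigma\ne\Sigma'$, and take a common refinement with the fewest rays. It refines both fans properly. Each original component passes through both nodes of its cycle, so its strict transform has square at most $-2$. The last exceptional $(-1)$-curve therefore belongs to neither fan. Contracting it contradicts minimality.

**The case $a>0$, $b\ne0$.** Here $\mu v_0=(-1,-a)>\zeta v_0$, so $C=V$. Let $\rho\in G_\Sigma$ be the reflection that fixes both rays of $\Sigma$.

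Insert the rays $(-1,-j)$ for $0\le j<a$. Then $D_1$ has square 0, its neighbours are $v_0$ and $\zeta v_0$, and all other components have square $-2$. Lemma 5.1 gives an involution $\sigma_+$. It is canonical, because $N^\circ$ has only constant units.

The involution $\sigma_+$ exchanges $v_0$ and $\zeta v_0$. It preserves the open half-plane between them, which consists of the valuations where $t$ has a pole. So it reverses the orientation of $B$.

The element $\sigma_+\zeta\rho\in G^+$ fixes $v_0$. It is therefore given by a unipotent matrix that fixes $v_0$ and commutes with $M$. Since $v_0$ is not an eigenvector of $M$, this matrix is the identity. Thus $\sigma_+$ acts on $B$ as $\zeta\rho$.

The same construction at the other node gives $\sigma_-$, which acts as $\zeta^{-1}\rho$. So the orbit of $\Sigma$ under $\langle\sigma_+,\sigma_-\rangle$ is $\{\zeta^j\Sigma:j\in\mathbb Z\}$.

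It remains to show that $G=\langle\zeta\rangle G_\Sigma$. Since $\rho\in G_\Sigma$, this holds whenever the centralizer of $M$ in $\mathrm{SL}_2(\mathbb Z)$ is $\pm\langle M\rangle$. If $b>0$, the Hodge index theorem gives $ab\le4$. So there are four cases.

- Let $b<0$. Then $-M=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)^{a}\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)^{-b}$. Classically, every element of trace greater than 2 is conjugate to a positive word in these two matrices, and the word is unique up to cyclic permutation. Our cyclic word is not periodic, so $-M$ is not a proper power. The centralizer is $\pm\langle M\rangle$.
- Let $1\le ab\le3$. Then $M$ has order 3, 4 or 6, and its centralizer is $\pm\langle M\rangle$.
- Let $\{a,b\}=\{1,4\}$. Then $M-1$ is nilpotent with coprime entries, so the centralizer is $\pm\langle M\rangle$.
- Let $a=b=2$. The centralizer is $\pm\langle M_0\rangle$, where $M_0=\left(\begin{smallmatrix}0&-1\\1&-2\end{smallmatrix}\right)$. This matrix is induced by $v_i\mapsto v_{i+1}$, which lies in $G_\Sigma$. So again $G=\langle\zeta\rangle G_\Sigma$.

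Thus $\langle\sigma_+,\sigma_-\rangle$ acts transitively on the fans of type $(a,b)$. This proves (2) in this case.

If $b<0$, then $d\ge5$ and the fans $\zeta^j\Sigma$ are distinct. So $\langle\sigma_+,\sigma_-\rangle\cong D_\infty$ acts simply transitively on them. The group $\operatorname{Aut}(S_1,N_1)$ permutes $\sigma_+$ and $\sigma_-$ by conjugation. This proves (3) for $ab<0$.

**The case $a=0$.** Now $\mu v_0=\zeta v_0$, so $B$ is the upper half-plane with its two boundary rays identified. The fans $\Sigma_j$ with rays $v_0$ and $(j,1)$, for $j\in\mathbb Z$, have type $(0,b)$. Their surfaces differ by elementary transformations in the fibre at infinity. So they share the same $X$ and $N^\circ\cong\mathbb G_m$.

If $b\ne0$, then $v_0$ is the only ray of $B$ with $\mu v=\zeta v$. In that case the $\Sigma_j$ are all the fans of type $(0,b)$, and $G\cong D_\infty$ consists of the maps $(p,q)\mapsto(\pm p+jq,q)$.

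Write $D_2\setminus N^\circ=\{p_1,p_2\}$ and fix a trivialization $\omega$. On the surface of $\Sigma_j$, view $\omega$ as a rational section of the normal bundle of $D_2$. Let $e_1,e_2$ be its orders at $p_1,p_2$, so that $e_1+e_2=b$. The elementary transformation at $p_1$ lowers $e_1$ by 1 and raises $e_2$ by 1. Hence $\epsilon=e_1-e_2$ identifies the set of fans $\Sigma_j$ with $b+2\mathbb Z$.

The involution $\sigma_\omega$ preserves $\omega$ and exchanges $p_1$ and $p_2$, so it acts by $\epsilon\mapsto-\epsilon$. Let $s$ be a coordinate on $N^\circ$ with a pole at $p_1$. Up to scalars, the trivializations are the $s^i\omega$. The involution $\sigma_i=\sigma_{s^i\omega}$ acts by
$$\epsilon\longmapsto4i-\epsilon . \tag{5.1}$$
For odd $b$, these reflections generate a group that is transitive on $b+2\mathbb Z$. This finishes the positive assertion of (2).

Suppose $b\neq0$. Every automorphism of $U$ permutes the $\Sigma_j$. So it extends to $X$, preserves the fibration, and permutes the trivializations. It therefore acts by $\epsilon\mapsto\pm\epsilon+2i$ for some $i$, and it conjugates the $\sigma_i$ according to its action on their fixed points.

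It follows that $\langle\sigma_0,\sigma_1\rangle\cong D_\infty$ contains every $\sigma_i$ and is normal. It acts simply transitively on the intervals $[2i,2i+2]$. Taking the stabilizer of one interval gives
$$\operatorname{Aut}U=D_\infty\rtimes\operatorname{Aut}(S',N'). \tag{5.2}$$
For odd $b$, the pair $(S',N')$ corresponds to the midpoint of the interval, and we may take it to be $(S_1,N_1)$. This completes (3). For even $b$, it corresponds to the union of the two fans at the endpoints.

**The exceptions.** In type $(0,b)$ the surface has a $\mathbb P^1$-fibration, so $b+4=K_S^2\le8$. Let $k=\mathbb C$, and let $b\le4$ be even.

Suppose $b\ne0$. Start with a line and a transversal conic in $\mathbb P^2$, and blow up a general point of the line. This gives type $(0,4)$ on $\mathbb F_1$. Now blow up a general point of the conic $r=4-b$ times, always on its strict transform. We obtain a pair of type $(0,b)$.

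If $r>0$, its fibration has exactly one singular fibre, a chain $(-1,-2,\dots,-2,-1)$. Contracting all of this chain except one end gives a surface $\mathbb F_e$. The two choices differ by $r$ elementary transformations, and $r$ is even. So the parity of $e$ is an invariant of the pair. This is also true for $r=0$, where nothing is contracted. An elementary transformation at a node of $N$ changes this parity, but preserves the type and the interior.

For $b=0$, let $U$ be the minimal resolution of
$$xyz=x^2+y^2+(z-2)^2 .$$
The only singular point has type $A_3$, and $U$ is completed by a triangle of $(-1)$-curves. Contracting one side gives a pair of type $(0,0)$, whose two fibrations are two of the functions $x,y,z$. Up to constants, the discriminants of these three conic bundles are $x^4$, $y^4$ and $(z-2)^3(z+2)$. So $x$ and $y$ each have one singular fibre, while $z$ has two. The pairs with fibrations $\{x,y\}$ and $\{x,z\}$ are not isomorphic. This completes the proof of Theorem B. ∎

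## 6. Degrees at most 4

The following completes the description of automorphism groups. Part (2) is essentially the theorem of [El] and [CPS], and part (3) is elementary. In the non-split cases not listed, $\operatorname{Aut}U$ is the Galois-invariant subgroup of $\operatorname{Aut}U_{k^s}$.

**Proposition 6.1.** *Let $(S,N)$ be a pair with interior $U$. Below, $(S',N')$ denotes a suitable pair over $k$ with the same interior.*

1. *Let $d=4$ and $M\ne-1$. If $U$ is split, then $\operatorname{Aut}U=D_\infty\rtimes\operatorname{Aut}(S',N')$. Otherwise $\operatorname{Aut}U=\operatorname{Aut}(S,N)$.*
2. *Let $M=-1$ and let $U$ be split. Then $\operatorname{Aut}U=(\mathbb Z/2*\mathbb Z/2*\mathbb Z/2)\rtimes\operatorname{Aut}(S',N')$.*
3. *Let $d\le3$. Then either $\operatorname{Aut}U=\operatorname{Aut}(S',N')$, or $U_{k^s}$ is the minimal resolution of $\{xy=f(t),\ t\ne0\}$ for a nonzero polynomial $f$.*

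*Proof.* Let $d=4$. Then $-M$ is unipotent, so Lemma 2.2 gives a primitive $v_0$ with $\mu v_0=\zeta v_0$. Completing $v_0$ to a basis gives a fan of type $(0,b)$, with $b=0$ exactly when $M=-1$. Part (1) now follows from (5.2) and Lemma 2.3.

In (2) we have $B=(\mathbb R^2\setminus0)/\pm1$. The fans of type $(-1,-1,-1)$ are the triangles of the Farey tessellation, and the fans of type $(0,0)$ are its edges. For an edge, the two pencils give a morphism of degree 2 to $\mathbb P^1\times\mathbb P^1$. Its covering involution is one of those in Lemma 5.1. It preserves both components and exchanges the nodes, so it acts as the reflection in that edge.

The reflections in the sides of one triangle generate $\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$, which acts simply transitively on the triangles. The stabilizer of the triangle in $\operatorname{Aut}U$ permutes the three involutions. This proves (2).

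In (3), the first alternative holds as soon as there is a $G$-invariant fan. If $1\le d\le3$, then $M$ is elliptic and has finite centralizer, so $G$ is finite. Take all $G$-translates of the rays of one fan, and then the minimal refinement into cones spanned by bases.

If $d\le0$, write $\mu=\zeta^j\beta$, where $j$ is even and $\beta$ is the lift of $M$ with fixed rays.

Suppose $j=0$. Then $C$ is the convex sector between two consecutive fixed rays. The lattice points on the boundary of the convex hull of $C\cap\mathbb Z^2$ give a $G$-invariant subdivision of $B$ into cones spanned by bases. Subdividing each cone once, by the sum of its generators, gives an invariant fan.

Suppose $j\ne0$. Then $C=V$. Lemma 2.1 gives $j=2$ and $\beta v\le v$ for all $v$. So $M$ is not hyperbolic, and $d=0$. Also $\mathcal H\ne\emptyset$. By Lemma 3.3 and (3.1), $U_{k^s}=U(Z,P)$ with $Z=\{f(t)=0\}$ for a primitive character $t$. This is the second alternative. ∎

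In the second alternative of (3), the automorphisms over $k^s$ can be read off directly. If $f$ is a monomial, the surface is a torus. Otherwise $t$ generates the units modulo constants, and its generic fibre is $\mathbb G_m$. So every automorphism sends $t$ to $ct^{\pm1}$ and sends $x,y$, in some order, to unit multiples of $x,y$.
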